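\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dimH}{\mathrm{dim}_\mathrm{H}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Large intersections without conformality, and with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define large intersection classes in arbitrary complete separable metric spaces. We show that every invariant $G_\delta$-set belongs to the class given by its own Hausdorff dimension, for all $C^1$ expanding maps of closed manifolds, for conformal graph directed systems with arbitrary overlaps, and for Bedford--McMullen sponges. This extends an intersection formula of F\"arm and Persson for ergodic averages. We also show that their formula is false for general self-affine sets.
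\end{abstract}

\section{Introduction}

Falconer's large intersection classes \cite{falconer} consist of $G_\delta$-sets in $\R^d$ whose Hausdorff dimension stays at least $s$ when countably many of them are intersected. F\"arm and Persson \cite{FP} constructed such classes on limit sets of finite conformal graph directed systems with bounded distortion and the open set condition. Let $\pi$ be the coding map of such a system, and let $G_g(p)$ be the set of sequences for which the ergodic averages of a continuous function $g$ accumulate at $p$. Theorem~2 of \cite{FP} states that
\begin{equation} \label{eq:formula}
  \dimH \bigcap_{k=1}^\infty \pi (G_k) = \inf_k \dimH \pi (G_k)
\end{equation}
whenever $G_k = G_{g_k}(p_k)$.

We ask which of the hypotheses are needed. It turns out that ergodic averages play no role: the $G_k$ may be any invariant $G_\delta$-sets. For conformal systems, neither separation, bounded distortion nor a finite alphabet is needed. Conformality is not needed for expanding maps of manifolds, where each $G_k$ may even come from a different map, nor for Bedford--McMullen sponges. One might therefore expect \eqref{eq:formula} to hold for every self-affine set. We disprove this, with an example generated by two maps and with a Lalley--Gatzouras carpet.

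Section~\ref{sec:systems} describes the systems. The classes and the main results are in Section~\ref{sec:classes}, and Section~\ref{sec:applications} contains applications and the counterexamples. The remaining sections contain the proofs.

\section{Three kinds of systems} \label{sec:systems}

Throughout, $\Omega$ is a Polish space, $(X,\rho)$ is a complete separable metric space, $\pi \colon \Omega \to X$ is continuous, and $\Lambda = \pi(\Omega)$. Balls are open. Measures are Borel probability measures, except for the Hausdorff measures $\Hm^h$, and they converge in the weak sense. We say that $F$ \emph{carries} $\mu$ if $\mu(F)=1$, and we write $\phi\mu$ for the image of $\mu$ under a map $\phi$. The letter $C$ denotes constants that may change from line to line.

\subsection{Expanding maps}

Here $\Omega = X$ is compact and $\pi$ is the identity. We assume that $X$ has a \emph{$D$-regular} measure $m$, where $D>0$. This means that
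\begin{equation} \label{eq:regular}
  C^{-1} r^D \leq m(B(x,r)) \leq C r^D, \qquad x \in X,\ 0<r\leq 1.
\end{equation}
We call $T \colon X \to X$ a \emph{regular expanding map} if the following two assumptions hold.
\begin{equation} \label{assumption:expanding}
\begin{minipage}{0.8\textwidth}
The map $T$ is continuous and open, the iterated preimages of every point are dense, and there is $0<\lambda<1$ such that $\rho(x,y) \leq \lambda \rho(Tx,Ty)$ whenever $\rho(x,y)$ is small enough.
\end{minipage}
\end{equation}
\begin{equation} \label{assumption:jacobian}
\begin{minipage}{0.8\textwidth}
There is a continuous function $J>0$, the Jacobian, such that $m(TE) = \int_E J \, \mathrm{d}m$ for all Borel sets $E$ on which $T$ is injective.
\end{minipage}
\end{equation}

No conformality is assumed. Every $C^1$ expanding map of a closed connected Riemannian manifold is an example, with $m$ the normalised volume and $J = |\det \mathrm{d}T|$. So are mixing $C^{1+\alpha}$ conformal repellers, such as hyperbolic Julia sets, and finite products of them.

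\subsection{Weakly conformal graph directed systems}

Take a strongly connected directed graph with finitely many vertices and at most countably many edges. Let $\Omega$ be the space of infinite paths, $\sigma$ the shift, and $\Omega_v$ the set of paths starting at the vertex $v$. For a finite path $w$, let $[w]$ be its cylinder and $d_w$ the diameter of $\pi([w])$. We say that the system is \emph{weakly conformal} if $0<d_w<\infty$ for all $w$, and for every $\varepsilon>0$ there is $c_\varepsilon>0$ such that
\begin{equation} \label{assumption:conformal}
  \rho(\pi(wx),\pi(wy)) \geq c_\varepsilon d_w^{1+\varepsilon} \rho(\pi x,\pi y)
\end{equation}
for all vertices $v$, all $w$ ending at $v$, and all $x,y \in \Omega_v$.

No separation is assumed. Systems of conformal contractions with bounded distortion satisfy \eqref{assumption:conformal} even with $\varepsilon=0$, see \cite{MU}. This includes the systems of \cite{FP}, with the symbols as vertices. Finite systems of conformal contractions that are only $C^1$ also satisfy \eqref{assumption:conformal}, because their distortion is subexponential in the length of $w$ while $d_w$ decays exponentially, see \cite{FengHu}.

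\subsection{Bedford--McMullen sponges}

Let $b_1,\ldots,b_d \geq 2$ be integers and let $I \subset \prod_{j} \{0,\ldots,b_j-1\}$ be non-empty. Put $\Omega = I^\N$, with shift $\sigma$, and define $\pi \colon \Omega \to \R^d$ by
\[
  \pi(x) = \Bigl( \sum_{k=1}^\infty x_k^{(j)} b_j^{-k} \Bigr)_{j=1}^d .
\]
The set $\Lambda$ is called a \emph{sponge}. Its Hausdorff and box dimensions are in general different, and then it has no regular measure.

\section{Large intersection classes in metric spaces} \label{sec:classes}

For a measure $\mu$ on $\Omega$ and $t>0$, let
\[
  \|\mu\|_t = \sup \{\, r^{-t} \, \pi\mu(B(x,r)) : x \in X,\ r>0 \,\}.
\]
Then $\|\mu\|_u \leq \max\{1,\|\mu\|_t\}$ for $u<t$. If $F$ carries $\mu$ and $\|\mu\|_t<\infty$, then $\dimH \pi(F) \geq t$ by the mass distribution principle.

A \emph{gauge} is a continuous non-decreasing function $h \colon [0,\infty) \to [0,\infty)$ that vanishes exactly at $0$. We use Frostman's lemma in the following form. If $h$ is a gauge with $h(2r) \leq C h(r)$, and $G \subset \Omega$ is a Borel set with $\Hm^h(\pi(G))>0$, then $G$ carries a measure $\mu$ such that $\pi\mu(B(x,r)) \leq M h(r)$ for some $M$ and all $x$ and $r$. This is Howroyd's theorem \cite{howroyd} for the analytic set $\pi(G)$, with the measure lifted to $G$ by a Jankov--von Neumann section. In particular, if $0<t<\dimH \pi(G)$, then $G$ carries a measure with $\|\mu\|_t<\infty$.

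Persson and Reeve \cite{PR} showed that a limsup set is in Falconer's class if it is approximated by suitably convergent measures of bounded energy. We turn a variant of their criterion into a definition.

\begin{definition}
For $0<s\leq \dimH \Lambda$, the class $\G^s(\Omega)$ consists of the $G_\delta$-sets $F \subset \Omega$ with the following property. Whenever $0<u<t<s$ and $\|\nu\|_t<\infty$, there are measures $\nu_n \to \nu$, carried by $F$, such that $\sup_n \|\nu_n\|_u<\infty$.
\end{definition}

The classes decrease with $s$, and are unaffected by a bi-Lipschitz change of the metric. The next theorem requires no dynamics and no regularity.

\begin{theorem} \label{the:classes}
  A countable intersection of sets in $\G^s(\Omega)$ is in $\G^s(\Omega)$, and every $F \in \G^s(\Omega)$ satisfies $\dimH \pi(F) \geq s$.
\end{theorem}

On regular spaces we recover the usual classes.

\begin{proposition} \label{pro:regular}
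  Let $\Omega=X$ be compact with a $D$-regular measure $m$, let $\pi$ be the identity, and let $0<s\leq D$. For a $G_\delta$-set $F$ the following are equivalent.
  \begin{itemize}
    \item[i)] $F \in \G^s(X)$.
    \item[ii)] For each $0<t<s$, the set $F$ carries measures $\mu_n \to m$ with $\sup_n \|\mu_n\|_t<\infty$.
    \item[iii)] For each $0<t<s$ there is $C$ such that every set $F \cap B(x,r)$, $r \leq 1$, carries a measure with $\|\mu\|_t \leq C r^{-t}$.
  \end{itemize}
\end{proposition}

Condition iii) is the Frostman form of the content bound $\Hm^t_\infty(F \cap B(x,r)) \geq c r^t$, $t<s$, which characterises Falconer's classes. Such classes have been developed in metric spaces, under regularity assumptions, by Negreira and Sequeira \cite{NS} and by He \cite{He}. Eriksson-Bique \cite{EB} proved content bounds for limsup sets in general complete metric spaces.

We can now state our main result.

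\begin{theorem} \label{the:main}
  Let $G \subset \Omega$ be a $G_\delta$-set with $s = \dimH \pi(G)>0$. Then $G \in \G^s(\Omega)$ in each of the following cases.
  \begin{itemize}
    \item[a)] $T$ is a regular expanding map and $T^{-1}G \subset G$.
    \item[b)] The system is weakly conformal and $\sigma^{-1}G \subset G$.
    \item[c)] $\Lambda$ is a sponge and $G$ is invariant under changes of finitely many digits. This holds in particular if $\sigma^{-1}G = G$.
  \end{itemize}
\end{theorem}

Suppose that $G_1,G_2,\ldots$ are $G_\delta$-sets with the stated invariance. By Theorems~\ref{the:classes} and~\ref{the:main}, they satisfy \eqref{eq:formula}, and the smaller set $\pi(\bigcap_k G_k)$ has the same dimension. In case a) the map may depend on $k$.

The earlier results that we know of concern particular sets. Nakano and Zelerowicz \cite{NZ} extended the method of \cite{FP} to highly irregular orbits in subshifts of finite type. Large intersection properties of shrinking target sets were proved by He \cite{He} for locally conformal maps, and by Hu, Persson, Wu and Zhang \cite{HPWZ} for linear toral endomorphisms. Dimensions of such sets were studied by Daviaud \cite{daviaud} for overlapping systems without dimension drop, and by B\'ar\'any and Rams \cite{BR} on carpets. Theorem~\ref{the:main} does not require the dimension of $G$ to be known.

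With a little more smoothness, case a) holds for Hausdorff measures as well.

\begin{theorem} \label{the:gauge}
  Let $T_1,T_2,\ldots$ be regular expanding maps of $X$ with H\"older continuous Jacobians, and let $G_k$ be $G_\delta$-sets with $T_k^{-1}G_k \subset G_k$. For every gauge $h$ such that $h(r)/r^D$ is non-increasing,
  \[
    \Hm^h \Bigl( \bigcap_k G_k \Bigr) = \min_k \Hm^h(G_k) \in \{0, \Hm^h(X)\}.
  \]
\end{theorem}

The last step of its proof uses a theorem from \cite{He}. We have not proved an analogue for general gauges in cases b) and c).

Theorems~\ref{the:classes}, \ref{the:main} and \ref{the:gauge} are proved in Sections~\ref{sec:classproof}, \ref{sec:mainproof} and \ref{sec:gaugeproof}.

\section{Applications and counterexamples} \label{sec:applications}

\subsection{Accumulation points of ergodic averages}

Let $T$ be the expanding map or the shift, and let $g \colon \Omega \to \R$ be continuous. The set
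\[
  G_g(p) = \bigcap_{N=1}^\infty \bigcup_{n \geq N} \Bigl\{\, x : \Bigl| \frac1n \sum_{j=0}^{n-1} g(T^j x) - p \Bigr| < \frac1N \,\Bigr\}
\]
is a $G_\delta$-set, and it equals its preimage under $T$. This gives the following.

\begin{corollary} \label{cor:birkhoff}
  For each of the systems in Section~\ref{sec:systems}, formula \eqref{eq:formula} holds with $G_k = G_{g_k}(p_k)$, for any continuous functions $g_k$ and real numbers $p_k$. For regular expanding maps, each $G_k$ may be defined by a different map.
\end{corollary}

The weakly conformal case contains Theorem~2 of \cite{FP}. Several maps at once were considered on the interval by F\"arm \cite{farm}. For the multifractal analysis of ergodic averages on sponges, see Reeve \cite{reeve}.

The next statement is a non-conformal counterpart of Corollary~1 of \cite{FP}. It is proved in Section~\ref{sec:gaugeproof}.

\begin{corollary} \label{cor:irregular}
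  Let $T_1,T_2,\ldots$ be $C^1$ expanding maps of a closed connected manifold $X$. There is a set of full Hausdorff dimension on which, for every $k$ and every continuous $g$ whose means over the periodic orbits of $T_k$ are not all equal, the ergodic averages of $g$ under $T_k$ diverge.
\end{corollary}

\subsection{Diophantine approximation on fractals}

Let $W(\alpha)$ be the set of $z \in \R^d$ such that, for every $\beta<\alpha$, the inequality $|z-p/q|<q^{-\beta}$ has a solution $p \in \mathbb{Z}^d$ for infinitely many $q \in \N$. It is a $G_\delta$-set, and affine maps with rational coefficients map it into itself.

Let $\Lambda$ be a sponge, or a self-similar set generated by rational similarities with any overlaps. On a sponge, changing finitely many digits is a rational translation. So in both cases Theorem~\ref{the:main} applies to $\pi^{-1}W(\alpha)$, and we obtain
\[
  \dimH \Bigl( W(\alpha) \cap \bigcap_k \pi(G_{g_k}(p_k)) \Bigr)
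  = \min \Bigl\{ \dimH (W(\alpha) \cap \Lambda),\ \inf_k \dimH \pi(G_{g_k}(p_k)) \Bigr\}.
\]
Here all denominators are allowed, whereas \cite{FP} treats powers of $3$ on the middle third Cantor set.

\subsection{General self-affine sets}

Corollary~\ref{cor:birkhoff} does not extend to all self-affine sets.

\begin{theorem} \label{the:counter}
  For every $\varepsilon>0$ there are a finite system of diagonal affine contractions of $\R^2$, a function $g$ of the first symbol, and numbers $p,p'$, such that $\pi(G_g(p))$ and $\pi(G_g(p'))$ have Hausdorff dimension larger than $1-\varepsilon$, while their intersection has dimension smaller than $\varepsilon$. The system can be chosen in either of the following ways.
  \begin{itemize}
    \item[i)] It has two maps, it is strongly separated, and $\Lambda$ has a regular measure.
    \item[ii)] It generates a Lalley--Gatzouras carpet, so that all maps contract most in the same direction.
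  \end{itemize}
\end{theorem}

The first example also shows that continuity of $J$ in \eqref{assumption:jacobian} cannot be weakened to boundedness away from $0$ and $\infty$. The second differs from a Bedford--McMullen carpet only in the width of one rectangle. They are modelled on systems used by K\"aenm\"aki and Vilppolainen \cite{KV} and by Barral and Feng \cite{BF} to show non-uniqueness of equilibrium states and of measures of full dimension. The details are in Section~\ref{sec:counterproof}.

We do not know whether \eqref{eq:formula} holds for all overlapping affine systems whose maps have a common linear part.

\section{Proofs of Theorem~\ref{the:classes} and Proposition~\ref{pro:regular}} \label{sec:classproof}

The following lemma allows us to approximate repeatedly without the constants growing.

\begin{lemma} \label{lem:constant}
  If $\nu_n \to \nu$, $M=\sup_n \|\nu_n\|_t<\infty$ and $0<u<t$, then $\limsup_n \|\nu_n\|_u \leq \|\nu\|_u$.
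\end{lemma}

\begin{proof}
  The measures $\pi\nu_n$ converge to $\pi\nu$ in the Prokhorov metric. Hence there are $\delta_n \to 0$ such that $\pi\nu_n(B(x,r)) \leq \pi\nu(B(x,r+\delta_n))+\delta_n$ for all $x$ and $r$. Treating $r \leq r_0$ and $r>r_0$ separately, we get
  \[
    \|\nu_n\|_u \leq \max \bigl\{ M r_0^{t-u},\ \|\nu\|_u (1+\delta_n/r_0)^u + \delta_n r_0^{-u} \bigr\}.
  \]
  Let $n \to \infty$, and then $r_0 \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:classes}]
  Let $F_k \in \G^s(\Omega)$ for $k \in \N$. Fix $0<u<t<s$, a measure $\nu$ with $\|\nu\|_t<\infty$, and $M>\|\nu\|_u$. Put
  \[
    \mathcal{A} = \{\, \mu : \|\mu\|_u<M, \text{ and } \|\mu\|_v<\infty \text{ for some } v \in (u,s) \,\}.
  \]
  Then $\nu \in \mathcal{A}$. The measures on $\Omega$ form a Polish space, so the closure $\overline{\mathcal{A}}$ is Polish. The function $\mu \mapsto \mu(U)$ is lower semicontinuous when $U$ is open. It follows that $\|\mu\|_u \leq M$ on $\overline{\mathcal{A}}$, and that
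  \[
    \mathcal{A}_k = \{\, \mu \in \overline{\mathcal{A}} : \mu(F_k)=1 \,\}
  \]
  is a $G_\delta$-set.

  We claim that $\mathcal{A}_k$ is dense in $\overline{\mathcal{A}}$. Let $\mu \in \mathcal{A}$ with $\|\mu\|_v<\infty$, $v \in (u,s)$, and take $v' \in (u,v)$. There are $\mu_n \to \mu$, carried by $F_k$, with $\|\mu_n\|_{v'}$ bounded. By Lemma~\ref{lem:constant}, $\mu_n \in \mathcal{A}$ for large $n$, which proves the claim.

  By Baire's theorem $\bigcap_k \mathcal{A}_k$ is dense in $\overline{\mathcal{A}}$. So $\nu$ is a limit of measures $\nu_n$ carried by $\bigcap_k F_k$ with $\|\nu_n\|_u \leq M$. Thus $\bigcap_k F_k \in \G^s(\Omega)$.

  Finally, for every $0<t<s$ Frostman's lemma provides some $\nu$ with $\|\nu\|_t<\infty$, since $s \leq \dimH \Lambda$. Hence for every $0<u<s$, each $F \in \G^s(\Omega)$ carries a measure with $\|\mu\|_u<\infty$, and so $\dimH \pi(F) \geq s$.
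\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:regular}]
  Since $\|m\|_t<\infty$ for $t \leq D$, i) implies ii).

  Assume ii). Fix $t<t'<s$, and take $\mu_n \to m$ carried by $F$ with $\|\mu_n\|_{t'}$ bounded. Let $\psi(y) = \max\{0,1-\rho(x,y)/r\}$, and let $\nu_n$ and $\nu$ be the normalisations of $\psi \, \mathrm{d}\mu_n$ and $\psi\,\mathrm{d}m$, for large $n$. Then $\nu_n$ is carried by $F \cap B(x,r)$, $\nu_n \to \nu$, and $\|\nu_n\|_{t'}$ is bounded in $n$. By \eqref{eq:regular},
  \[
    \nu(B(y,R)) \leq \min\{1, C(R/r)^D\} \leq C (R/r)^t,
  \]
  with $C$ independent of $x$ and $r$. Lemma~\ref{lem:constant} gives $\|\nu_n\|_t \leq 2Cr^{-t}$ for large $n$. This is iii).

  Assume iii), and let $\|\nu\|_t<\infty$ with $t<s$. Partition $X$ into finitely many Borel sets $P_i \subset B(x_i,\delta)$, and take $\mu_i$ carried by $F \cap B(x_i,\delta)$ with $\|\mu_i\|_t \leq C\delta^{-t}$. The measures $\nu_\delta = \sum_i \nu(P_i)\mu_i$ converge to $\nu$ as $\delta \to 0$, and
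  \[
    \nu_\delta(B(x,r)) \leq \nu(B(x,r+2\delta)) \min\{1, C(r/\delta)^t\} \leq C r^t
  \]
  uniformly in $\delta$. This gives i).
\end{proof}

\section{Proof of Theorem~\ref{the:main}} \label{sec:mainproof}

In each case we start from one Frostman measure on $G$ and use the invariance to spread it out. The three cases need different constructions.

\subsection{Expanding maps}

We recall a standard consequence of \eqref{assumption:expanding}, see \cite[Chapter~4]{PU}. There is $0<\xi\leq 1$ with the following property. Let $Y=B(y,\xi)$ and $2Y = B(y,2\xi)$. For every $x \in T^{-n}y$ there is a $\lambda^n$-Lipschitz inverse branch $\phi \colon 2Y \to X$ of $T^n$ with $\phi(y)=x$, and $T^{-n}(2Y)$ is the disjoint union of the images of these branches.

Let $J_n = \prod_{k=0}^{n-1} J \circ T^k$, so that $m(\phi E) = \int_E (J_n \circ \phi)^{-1} \mathrm{d}m$ for Borel sets $E \subset 2Y$. If $\omega$ is the modulus of continuity of $\log J$, then the ratio of any two values of $J_n \circ \phi$ is at most
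\[
  K_n = \exp \sum_{k=1}^n \omega(4\xi\lambda^k).
\]
We have $K_n = e^{o(n)}$, and $K_n$ is bounded if $J$ is H\"older continuous.

Let $h$ be a gauge such that $h(r)/r^D$ is non-increasing, and put
\[
  h_n(r) = \lambda^{nD} h(\lambda^{-n}r) \leq h(r).
\]
Write $\|\mu\|_h = \sup_{x,r} \mu(B(x,r))/h(r)$. The next lemma replaces conformality. The preimage of a ball under $\phi$ may be very eccentric, but we only use that it is thick and that its measure is known.

\begin{lemma} \label{lem:branch}
  Let $\mu$ be carried by $Y$, and let $\phi$ be an inverse branch of $T^n$ on $2Y$. For $x \in X$ and $r \leq \xi\lambda^n$,
  \[
    m(\phi Y) \, \phi\mu(B(x,r)) \leq C K_n \|\mu\|_h \frac{h_n(r)}{r^D} \, m \bigl( B(x,2r) \cap \phi(2Y) \bigr),
  \]
  where $C$ is the constant in \eqref{eq:regular}.
\end{lemma}

\begin{proof}
  Put $R = \lambda^{-n}r \leq \xi$ and $E = \phi^{-1}(B(x,2r)) \subset 2Y$. If $z \in Y$ and $\phi(z) \in B(x,r)$, then $B(z,R) \subset E$. By \eqref{eq:regular} and Fubini's theorem,
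  \begin{align*}
    C^{-1}R^D \, \phi\mu(B(x,r)) &\leq \int m(B(z,R) \cap E) \, \mathrm{d}\mu(z) \\
    &= \int_E \mu(B(z,R)) \, \mathrm{d}m(z) \leq \|\mu\|_h \, h(R) \, m(E).
  \end{align*}
  Moreover, $m(\phi Y) m(E) \leq K_n m(Y) m(\phi E) \leq K_n m(\phi E)$. The lemma follows, since $h(R)/R^D = h_n(r)/r^D$ and $\phi E = B(x,2r) \cap \phi(2Y)$.
\end{proof}

Fix a finite cover of $X$ by balls $Y_i$ of radius $\xi$, and a Borel partition of $X$ into sets $P_i \subset Y_i$. Given measures $\mu_i$ carried by $Y_i$, which may depend on $n$, define
\begin{equation} \label{eq:nun}
  \nu_n = \sum_i \sum_\phi m(\phi P_i) \, \phi\mu_i,
\end{equation}
where $\phi$ runs over the inverse branches of $T^n$ on $2Y_i$.

\begin{lemma} \label{lem:spread}
  We have $\nu_n \to m$. There is $C$ such that, for all $n$, $x$ and $r$,
  \[
    \nu_n(B(x,r)) \leq C r^D + C K_n h_n(r) \max_i \|\mu_i\|_h .
  \]
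\end{lemma}

\begin{proof}
  The sets $\phi P_i$ partition $X$, and $\nu_n$ is obtained from $m$ by moving the mass of $\phi P_i$ within $\phi Y_i$, a set of diameter at most $2\xi\lambda^n$. So $\nu_n \to m$, and for $r>\xi\lambda^n$ we have $\nu_n(B(x,r)) \leq m(B(x,3r)) \leq Cr^D$.

  For $r \leq \xi\lambda^n$, sum the estimate of Lemma~\ref{lem:branch} over $\phi$ and $i$. For each $i$ the sets $\phi(2Y_i)$ are disjoint, so the measures on the right add up to at most $m(B(x,2r)) \leq Cr^D$.
\end{proof}

\begin{lemma} \label{lem:start}
  If $G$ is a Borel set with $T^{-1}G \subset G$ and $\Hm^h(G)>0$, then each $G \cap Y_i$ carries a measure $\mu_i$ with $\|\mu_i\|_h<\infty$.
\end{lemma}

\begin{proof}
  Take $\mu$ carried by $G$ with $\|\mu\|_h<\infty$, and let $y$ be in its support. Some inverse branch $\phi$ of an iterate of $T$ maps $y$ into $Y_i$. Let $\mu'$ be the normalised restriction of $\mu$ to a ball around $y$, of radius at most $\xi$, that $\phi$ maps into $Y_i$. Then $\mu_i = \phi\mu'$ is carried by $G \cap Y_i$. Lemma~\ref{lem:branch} bounds $\mu_i(B(x,r))/h(r)$ for small $r$, and for the remaining $r$ it is bounded trivially.
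\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main} a)]
  Let $0<t<s$ and $h(r)=r^t$. Take $\mu_i$ from Lemma~\ref{lem:start}. The measures \eqref{eq:nun} are carried by $T^{-n}G \subset G$, they converge to $m$, and
  \[
    \nu_n(B(x,r)) \leq Cr^D + C K_n \lambda^{n(D-t)} r^t .
  \]
  Since $t<D$ and $K_n = e^{o(n)}$, the sequence $\|\nu_n\|_t$ is bounded. By Proposition~\ref{pro:regular}, $G \in \G^s(X)$.
\end{proof}

\subsection{Weakly conformal systems}

Now there need not be a regular measure. Instead, the measure that we are approximating controls the overlaps.

\begin{proof}[Proof of Theorem~\ref{the:main} b)]
  Let $0<u<t<s$ and $\|\nu\|_t<\infty$, and put $\varepsilon = (t-u)/t$. If $w$ ends at $v$ and $\mu$ is carried by $\Omega_v$, let $w\mu$ be the image of $\mu$ under $x \mapsto wx$. If $\pi(wx)$ and $\pi(wy)$ lie in one ball of radius $r$, then $\rho(\pi x,\pi y) < 2r/(c_\varepsilon d_w^{1+\varepsilon})$ by \eqref{assumption:conformal}. Therefore
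  \begin{equation} \label{eq:prefix}
    \pi(w\mu)(B(z,r)) \leq C \|\mu\|_t \, (r/d_w)^t \, d_w^{u-t}.
  \end{equation}

  By Frostman's lemma, some $G \cap \Omega_{v_0}$ carries a measure with $\|\mu\|_t<\infty$. Prefixing a path from $v$ to $v_0$ and using \eqref{eq:prefix}, we get for every vertex $v$ a measure $\mu_v$ carried by $G \cap \Omega_v$ with $\|\mu_v\|_t<\infty$. With $v(w)$ the last vertex of $w$, put
  \[
    \nu_n = \sum_{|w|=n} \nu([w]) \, w\mu_{v(w)} .
  \]
  This measure is carried by $G$. It agrees with $\nu$ on the cylinders of length $n$, so $\nu_n \to \nu$.

  Fix a ball $B=B(z,r)$ with $r \leq 1$. Only those $w$ for which $\pi([w])$ meets $B$ contribute to $\pi\nu_n(B)$. The ones with $d_w \leq r$ contribute at most $\pi\nu(B(z,2r)) \leq Cr^t$. For $k \geq 0$, the ones with $2^k r<d_w \leq 2^{k+1}r$ have total weight at most $\pi\nu(B(z,2^{k+2}r)) \leq C(2^k r)^t$. By \eqref{eq:prefix},
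  \[
    \pi\nu_n(B) \leq Cr^t + C \sum_{k=0}^\infty (2^k r)^t \, 2^{-kt} (2^k r)^{u-t} \leq Cr^u,
  \]
  with $C$ independent of $n$. Hence $G \in \G^s(\Omega)$.
\end{proof}

\subsection{Sponges}

On a sponge, an abrupt change from one measure to another can lose dimension, because the coordinates of a digit become visible at different scales. We will instead change slowly, deciding at random which measure supplies each digit.

The tool is a form of the min-entropy sampling lemma of Nisan and Zuckerman \cite{NiZu} and Vadhan \cite{vadhan}. We need unequal sampling probabilities, so we include a proof.

\begin{lemma} \label{lem:sampling}
  Let $Y=(Y_1,\ldots,Y_L)$ be a random vector whose entries take at most $q$ values each, and suppose that $\Prob(Y=y) \leq 2^{-H}$ for all $y$. For a fixed set $S \subset \{1,\ldots,L\}$ write $P_S(y) = \Prob(Y_k=y_k \text{ for all } k \in S)$.

  Let now $S$ be random and independent of $Y$, containing each $k$ independently with probability $p_k$. For all $p \in [0,1]$ and $a>0$, the inequality
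  \[
    -\log_2 P_S(Y) \geq pH - 2a - (\log_2 q) \sum_{k=1}^L |p_k-p|
  \]
  fails with probability at most $2^{-a}+C_q L/a^2$, where $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
  Let $c_k(y) = \Prob(Y_k=y_k \mid Y_j=y_j \text{ for } j<k)$, where any distribution is used if the condition has probability zero. Put $\ell_k = -\log_2 c_k(Y)$, so that $\sum_k \ell_k \geq H$. For each fixed $S$,
  \[
    \E \bigl( P_S(Y) \, 2^{\sum_{k \in S} \ell_k} \bigr) \leq \sum_y P_S(y) \prod_{k \notin S} c_k(y) = 1.
  \]
  To see the equality, sum first over the $y_k$ with $k \notin S$, in decreasing order of $k$, and then over the other entries. By Markov's inequality,
  \begin{equation} \label{eq:markov}
    -\log_2 P_S(Y) \geq \sum_{k \in S} \ell_k - a
  \end{equation}
  outside an event of probability at most $2^{-a}$.

  Let $\mathcal{F}_k$ be generated by $Y_1,\ldots,Y_k$ and $S \cap \{1,\ldots,k\}$. The variable $e_k = \E(\ell_k \mid \mathcal{F}_{k-1})$ is the entropy of a distribution on at most $q$ points, so $0 \leq e_k \leq \log_2 q$. Also $\E \ell_k^2 \leq C_q$, where $C_q = q \sup_{0<c\leq 1} c (\log_2 c)^2$. Hence
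  \[
    \Delta_k = (\mathbf{1}_S(k)-p)\ell_k - (p_k-p)e_k
  \]
  are martingale differences with $\E\Delta_k^2 \leq C_q$. By Chebyshev's inequality, $\sum_k \Delta_k \geq -a$ outside an event of probability at most $C_q L/a^2$. It remains to combine \eqref{eq:markov} with the identity
  \[
    \sum_{k \in S} \ell_k = p \sum_k \ell_k + \sum_k \Delta_k + \sum_k (p_k-p)e_k. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main} c)]
  A \emph{cube of level} $L \geq 0$ is a non-empty subset of $\Omega$ obtained by prescribing $x_k^{(j)}$ for all $j,k$ with $b_j^k \leq 2^L$. Only positions $k \leq L$ are involved. Distinct cubes of level $L$ are mapped by $\pi$ into distinct boxes of a grid whose side lengths are comparable to $2^{-L}$. So $\|\mu\|_t$ is comparable to the supremum of $2^{tL}\mu(Q)$ over all $L$ and all cubes $Q$ of level $L$. For $S \subset \N$, let $Q_S \supset Q$ be the set defined by those conditions of $Q$ that concern positions in $S$.

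  Let $0<u<t<s$ and $\|\nu\|_t<\infty$, and take $\mu$ carried by $G$ with $\|\mu\|_t<\infty$. There is $A$ such that $\mu(Q), \nu(Q) \leq 2^{A-tL}$ for all $L$ and all cubes of level $L$. Put $\varepsilon = (t-u)/7$, and let $n \geq 2$ be so large that $\log_2 |I| \leq \varepsilon \log n$. Define
  \[
    p_k = \begin{cases} 0, & k \leq n, \\ \log(k/n)/\log n, & n<k<n^2, \\ 1, & k \geq n^2. \end{cases}
  \]
  For every $L \geq 1$,
  \begin{equation} \label{eq:slow}
    \sum_{k=1}^L |p_k-p_L| \leq \frac{1}{\log n} \sum_{k=1}^L \log \frac{L}{k} \leq \frac{L}{\log n}.
  \end{equation}

  Choose independently a sequence $x$ with law $\nu$, a sequence $y$ with law $\mu$, and a set $S \subset \N$ containing each $k$ independently with probability $p_k$. Let $z_k=y_k$ for $k \in S$, and $z_k=x_k$ otherwise. Almost surely $z$ agrees with $x$ in the first $n$ positions, and with $y$ from position $n^2$ on. In particular $z \in G$.

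  Let $E_L$ be the event that the cube $Q$ of level $L$ containing $z$ satisfies
  \begin{equation} \label{eq:good}
    \mu(Q_S) \, \nu(Q_{\N \setminus S}) \leq 2^{A-(t-6\varepsilon)L}.
  \end{equation}
  Note that $y \in Q_S$ and $x \in Q_{\N \setminus S}$. We apply Lemma~\ref{lem:sampling} twice, with $q=|I|$, $H=tL-A$ and $a=\varepsilon L$. First we take for $Y_k$ the coordinates of $y_k$ that are prescribed at level $L$, with the set $S$ and $p=p_L$. Then we do the same for $x$, with the complement of $S$ and $p=1-p_L$. By \eqref{eq:slow}, outside an event of probability at most $C/L$,
  \[
    -\log_2 \mu(Q_S) \geq p_L H - 3\varepsilon L, \qquad -\log_2 \nu(Q_{\N \setminus S}) \geq (1-p_L)H - 3\varepsilon L.
  \]
  So $\Prob(E_L) \geq 1-C/L$, with $C$ independent of $n$. The event $E = \bigcap_{j^2>n} E_{j^2}$ therefore has probability tending to $1$ as $n \to \infty$.

  For $n$ so large that $\Prob(E) \geq 1/2$, let $\nu_n$ be the law of $z$ conditioned on $E$. It is carried by $G$. On each cylinder of length at most $n$ it differs from $\nu$ by at most $1-\Prob(E)$, so $\nu_n \to \nu$.

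  It remains to bound $\|\nu_n\|_u$. Fix a cube $Q$ of level $L=j^2$. If $L \leq n$, then $\Prob(z \in Q) = \nu(Q)$. If $L>n$, condition on $S$. The conditional probability that $z \in Q$ is $\mu(Q_S)\nu(Q_{\N \setminus S})$, and if this number violates \eqref{eq:good}, then $z \in Q$ is incompatible with $E$. In both cases
  \[
    \nu_n(Q) \leq 2^{A+1-(t-6\varepsilon)L} = 2^{A+1-(u+\varepsilon)L}.
  \]
  A cube $Q$ of arbitrary level $L$ lies in a cube of level $j^2 \geq L-2\sqrt{L}$. Hence $\nu_n(Q) \leq C2^{-uL}$, with $C$ independent of $n$, and $G \in \G^s(\Omega)$.
\end{proof}

\section{Proofs of Theorem~\ref{the:gauge} and Corollary~\ref{cor:irregular}} \label{sec:gaugeproof}

We use the following result of He, which is Theorem~2.4 of \cite{He} together with Corollary~2.6(1) there, applied to constant sequences. Let $X$ be compact with a $D$-regular measure $m$, and let $h$ be a gauge with $h(r)/r^D$ non-increasing. Suppose that $U_1,U_2,\ldots$ are open, and that there are $c_j>0$ with $\Hm^h_\infty(U_j \cap B) \geq c_j m(B)$ for all balls $B$. Then $\Hm^h(\bigcap_j U_j) = \Hm^h(X)$.

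\begin{proof}[Proof of Theorem~\ref{the:gauge}]
  We may assume that $\Hm^h(G_k)>0$ for all $k$. Fix $k$. The constants $K_n$ of $T_k$ are bounded, $h_n \leq h$, and $r^D \leq h(r)/h(1)$ for $r \leq 1$. So Lemmas~\ref{lem:spread} and~\ref{lem:start} give measures $\nu_n \to m$, carried by $G_k$, with $\|\nu_n\|_h$ bounded. By the mass distribution principle there is $c>0$ such that, for every ball $B$,
  \[
    \Hm^h_\infty(G_k \cap B) \geq c \liminf_{n \to \infty} \nu_n(B) \geq c \, m(B).
  \]
  Write each $G_k$ as a countable intersection of open sets, and apply He's result to all these open sets. We get $\Hm^h(\bigcap_k G_k) = \Hm^h(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irregular}]
  Fix $0<t<D=\dim X$, a map $T=T_k$, and a periodic point $z$ of $T$. Choose $\delta>0$ with $e^{\delta t}\lambda^{D-t}<1$, and an iterated preimage $z_i$ of $z$ in each $Y_i$. For large $n$, let $\mu_i$ in \eqref{eq:nun} be the normalised volume on $B(z_i,e^{-\delta n})$. Then $\|\mu_i\|_t \leq Ce^{\delta tn}$, so $\|\nu_n\|_t$ is bounded by Lemma~\ref{lem:spread}. The measure $\nu_n$ is carried by the open set
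  \[
    U_n = T^{-n} \bigcup_i B(z_i,e^{-\delta n}).
  \]
  By Proposition~\ref{pro:regular}, $\bigcup_{n \geq N} U_n \in \G^t(X)$ for all $N$. By Theorem~\ref{the:classes}, the set $V(k,z) = \limsup_n U_n$ is in $\G^t(X)$.

  Since $T$ is Lipschitz, there is $\gamma>0$ such that, for $x \in U_n$, the orbit of $T^n x$ stays within $e^{-\delta n/2}$ of the orbit of some $z_i$ for $\gamma n$ steps. If the ergodic averages of $g$ at $x$ converge, then the averages over the times between $n$ and $(1+\gamma)n$ have the same limit. For $x \in V(k,z)$ this limit must therefore be the mean of $g$ over the orbit of $z$.

  The countable intersection of all the sets $V(k,z)$ thus has the required divergence property, and its dimension is at least $t$. Take the union of these intersections along a sequence $t \to D$.
\end{proof}

\section{Proof of Theorem~\ref{the:counter}} \label{sec:counterproof}

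In both examples, a sequence whose averages travel back and forth between $p$ and $p'$ must pass infinitely often through a set with a small cover.

\begin{proof}[Proof of i)]
  Let $0<b<1/3$ and $a=1-2b$, and define
  \[
    f_0(z_1,z_2) = (az_1,\ bz_2), \qquad f_1(z_1,z_2) = (bz_1+1-b,\ az_2+1-a).
  \]
  The two images of the unit square have disjoint projections to both axes. Let $a_w$ and $b_w$ be the width and height of the rectangle corresponding to the word $w$. If $w$ is the longest common prefix of $x \neq y$, then $|\pi x-\pi y|$ is comparable to $\max\{a_w,b_w\}$. In particular $\pi$ is injective.

  Define $s$ by $a^s+b^s=1$, and define Bernoulli measures by $m_1([w]) = a_w^s$ and $m_2([w]) = b_w^s$. If $m=(m_1+m_2)/2$, then $m([w])$ is comparable to $\max\{a_w,b_w\}^s$. Each added letter multiplies $\max\{a_w,b_w\}$ by a number in $[b,a]$, so $\pi m$ is $s$-regular on $\Lambda$. In particular $\|m_1\|_s$ and $\|m_2\|_s$ are finite.

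  Let $g(x)=x_1$. By the law of large numbers, $G_g(b^s)$ carries $m_1$ and $G_g(a^s)$ carries $m_2$. So both $\pi(G_g(b^s))$ and $\pi(G_g(a^s))$ have dimension $s = \dimH \Lambda$.

  Since $b^s<1/2<a^s$, a sequence in both sets has, for infinitely many $n$, exactly $n/2$ ones among its first $n$ symbols. There are at most $2^n$ such words, and their rectangles are squares of side $(ab)^{n/2}$. The series $\sum_n 2^n (ab)^{nt/2}$ converges for $t>\log 4/\log(1/(ab))$, so
  \[
    \dimH \bigl( \pi(G_g(b^s)) \cap \pi(G_g(a^s)) \bigr) \leq \frac{\log 4}{\log(1/(ab))}.
  \]
  This bound tends to $0$ as $b \to 0$. At the same time $s \to 1$, because for fixed $t<1$ and small $b$ we have $a^t+b^t \geq 1-2b+b^t>1$.

  Finally, the map of $\Lambda$ with inverse branches $f_0$ and $f_1$ satisfies \eqref{assumption:expanding}, and it has a measurable Jacobian with respect to $\pi m$ with values in $[a^{-s},b^{-s}]$. This justifies the remark after Theorem~\ref{the:counter}.
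\end{proof}

\begin{proof}[Proof of ii)]
  Take $0<\eta<1/2$, an integer $\kappa \geq 2$, and an integer $N$ with $2N\eta \geq \kappa^2$. Define
  \[
    f_0(z_1,z_2) = \Bigl( \frac{z_1}{4^N}, \frac{z_2}{2} \Bigr), \qquad
    f_i(z_1,z_2) = \Bigl( \frac{z_1+i-1}{4}, \frac{z_2+1}{2} \Bigr), \quad i=1,\ldots,4.
  \]
  Let $g$ be the indicator function of the cylinder $[0]$, and let $q_n$ be the frequency of zeros among the first $n$ symbols of $x$.

  The set $\pi(G_g(0))$ contains the top side of the unit square. The projection of $\pi(G_g(1/2))$ to the vertical axis contains every number in $[0,1]$ that is normal in base $2$. So both sets have dimension at least $1$. The second coordinate of a point in $\pi(G_g(1/2))$ is not a dyadic rational, and hence determines the positions of the zeros in any coding. The intersection of the two sets is therefore $\pi(G_g(0) \cap G_g(1/2))$.

  Call $l$ \emph{bad} for $x$ if $q_l<\eta$ and there is $n$ with $\kappa n \leq l \leq \kappa^2 n$ and $q_n \geq \eta$. Every $x \in G_g(0) \cap G_g(1/2)$ has infinitely many bad $l$. Otherwise, take $n$ larger than all of them with $q_n \geq \eta$. Then $q_l \geq \eta$ for $\kappa n \leq l \leq \kappa^2 n$. Repeating this with $\kappa n, \kappa^2 n, \ldots$ in place of $n$ gives $q_l \geq \eta$ for all $l \geq \kappa n$, contrary to $x \in G_g(0)$.

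  Fix $l$ and $n$ as in the definition of a bad $l$. There are at most $5^{l/\kappa}$ choices of the first $n$ symbols. Each confines the first coordinate to an interval of length at most $4^{-N\eta n} \leq 2^{-l}$. There are at most $2^{H_2(\eta)l}$ choices of the positions of the zeros among the first $l$ symbols, where $H_2$ is the binary entropy function. Each confines the second coordinate to an interval of length $2^{-l}$.

  Summing over $n$, we see that the points $\pi x$ for which $l$ is bad are covered by at most $l \, 5^{l/\kappa} 2^{H_2(\eta)l}$ squares of side $2^{-l}$. It follows that
  \[
    \dimH \bigl( \pi(G_g(0)) \cap \pi(G_g(1/2)) \bigr) \leq H_2(\eta) + \frac{\log_2 5}{\kappa},
  \]
  which is less than $\varepsilon$ if $\eta$ is small and $\kappa$ is large.
\end{proof}

\end{document}
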